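# The Newtonian limit of the Vlasov-Einstein system with gravitational waves of critical amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract**

Asymptotically flat solutions of the Einstein equations coupled to a collisionless gas are shown to converge to solutions of the Vlasov-Poisson system on every finite time interval as the speed of light $c$ tends to infinity. The matter need not be symmetric or small. The initial geometry, given on a maximal slice, need only be within $o(c^{-1/2})$ of flat space in a weighted Sobolev norm. The exponent $1/2$ is optimal. At amplitude $c^{-1/2}$ the limit still exists, but its initial datum is altered by an explicit change of the particle velocities, quadratic in the gravitational wave. At larger amplitudes the kinetic energy can diverge.

## 1. Introduction

The Newtonian initial value problem for an isolated system has only the matter as its datum, whereas in general relativity the gravitational radiation can also be prescribed. The frame theory of Ehlers [5] says what it means for relativistic solutions to converge to a Newtonian one. The purpose of this paper is to determine how much radiation is compatible with this convergence when the matter is a collisionless gas. Throughout, $\epsilon=1/c$, the gravitational constant is one, $t$ is Newtonian time and $\tau=t/\epsilon$.

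The first general theorem is due to Rendall [20]. He considered data for the Vlasov-Einstein system whose metric $\gamma$ and second fundamental form $k$ satisfy, in the present normalisation,
$$\gamma=\delta+O(\epsilon),\qquad k=O(\epsilon^2),\qquad \partial_\tau k=O(\epsilon^3),$$
and obtained convergence on a sufficiently short time interval. The spherically symmetric case, where there is no radiation, had been treated in [19], and a spatially local result is contained in [8]. For perfect fluids Oliynyk proved convergence in [15], and in [16] he obtained a post-Newtonian expansion for prepared data on any compact interval of existence of the Newtonian solution. The weakest restriction on the radiation known to me is that of his paper [17], which admits arbitrary waves of amplitude $O(\epsilon^2)$ on a short time interval.

A dimensional argument suggests that much more should be allowed. A wave of amplitude $\alpha$ and unit extent has a mass of order $\alpha^2/\epsilon^2$, so that it outweighs the matter when $\alpha\gg\epsilon$. However it leaves after a time of order $\epsilon$, and its attraction should therefore change the velocities by only $\alpha^2/\epsilon$. This points to the critical amplitude $\alpha=\sqrt\epsilon$.

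There are two difficulties in reaching this amplitude. The first is that the Newtonian force is a term of order $\epsilon^2$ in the metric, which is of fourth order in the wave. This is dealt with by subtracting an exact solution of the reduced vacuum equations. The interaction of the remainder with that solution is bounded by $\sqrt\epsilon(1+\tau)^{-1/2}$, whose integral over $[0,T/\epsilon]$ is just bounded. The second is that the Christoffel symbols in the Vlasov equation diverge. When covariant momenta are used, the only singular term contains the gradient of the lapse. In harmonic coordinates starting from a maximal slice this gradient is quadratic in the wave, and near the matter it is integrable in $\tau$.

To state the results, write the metric as
$$ds^2=-\phi^2d\tau^2+\gamma_{ab}(dx^a+\beta^ad\tau)(dx^b+\beta^bd\tau).\tag{1.1}$$
The phase space density $f\ge0$ is a function of time, $x$ and $v$, where $p_a=\epsilon v_a$ are the covariant spatial components of the unit four-velocity. Let $\rho=\int f\,dv$. The Vlasov-Poisson system is
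$$\partial_tf_N+v\cdot\nabla_xf_N+\nabla U\cdot\nabla_vf_N=0,\qquad U=|x|^{-1}*\rho_N,\qquad\rho_N=\int f_N\,dv.\tag{1.2}$$
The weighted Sobolev space $H^j_\delta$ on $\mathbf R^3$ has the norm $\sum_{|\alpha|\le j}\|(1+|x|)^{|\alpha|-\delta-3/2}\nabla^\alpha u\|_2$.

Given symmetric tensors $h$ and $\kappa$, let $K$ be the solution of $\partial_\tau^2K=\Delta K$ with
$$K_{ab}(0)=\kappa_{ab},\qquad \partial_\tau K_{ab}(0)=\tfrac12(\partial_a\partial_ch_{cb}+\partial_b\partial_ch_{ca}-\Delta h_{ab}-\partial_a\partial_bh_{cc}).\tag{1.3}$$
This is the second fundamental form of the linearised wave with data $(h,\kappa)$. Define
$$\Sigma(x)=\int_0^\infty|K(\tau,x)|^2d\tau,\qquad \xi(x)=-\frac1{4\pi}\int\frac{x-y}{|x-y|^3}\,\Sigma(y)\,dy.\tag{1.4}$$

**Theorem 1.1** *Let $s\ge6$ be an integer. Let $(\gamma^0(\epsilon),k^0(\epsilon),f^0(\epsilon))$ be smooth initial data on $\mathbf R^3$ for the Vlasov-Einstein system which satisfy the constraints and $\operatorname{tr}k^0=0$. Suppose that as $\epsilon\to0$:*

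*(a) $\gamma^0=\delta+\sqrt\epsilon\,h+o(\sqrt\epsilon)$ in $H^{s+5}_{-1/2}$, for some $h$ in that space;*

*(b) $k^0=\sqrt\epsilon\,\kappa+o(\sqrt\epsilon)$ in $H^{s+4}_{-3/2}$, for some $\kappa$ in that space;*

*(c) $f^0=f^0_N+o(1)$ in $H^s(\mathbf R^6)$, with supports in a fixed compact set.*

*Let $(f_N,U)$ be the global solution of (1.2) with*
$$f_N(0,x,v)=f_N^0(x,v-\xi(x)),\tag{1.5}$$
*and let $T>0$ be arbitrary. Then for all sufficiently small $\epsilon$ a smooth solution with the given data exists in harmonic coordinates for $0\le t\le T$, $x\in\mathbf R^3$. It has the following properties.*

*(i) $\phi-1$, $\beta$ and $\gamma-\delta$ are uniformly $O(\sqrt\epsilon)$, and the support of $f(t)$ lies in a compact set independent of $t$ and $\epsilon$.*

*(ii) $f(t)\to f_N(t)$ in $H^{s-1}(\mathbf R^6)$, uniformly on compact subsets of $(0,T]$, and $\rho(t)\to\rho_N(t)$ in $H^{s-1}(\mathbf R^3)$, uniformly on $[0,T]$.*

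*(iii) In the coordinates $(t,x)$, $\Gamma^a_{tt}\to-\partial_aU$ and all other Christoffel symbols tend to zero, uniformly on compact subsets of $(0,T]\times\mathbf R^3$.*

*(iv) If $h=\kappa=0$, then $f_N(0)=f_N^0$ and the convergence of $f$ is uniform on $[0,T]$.*

Thus the usual Newtonian limit holds whenever the initial geometry is within $o(\sqrt\epsilon)$ of flat space. The second theorem supplies data and shows that this condition cannot be relaxed.

**Theorem 1.2** *Let $0\le f^0_N\in C_0^\infty(\mathbf R^6)$ be non-zero, with density $\rho^0$.*

*(i) Let $h\in H^{s+5}_{-1/2}$ and $\kappa\in H^{s+4}_{-3/2}$ be smooth and satisfy*
$$\partial_a\partial_bh_{ab}=\Delta h_{aa},\qquad\partial_a\kappa_{ab}=0,\qquad\kappa_{aa}=0.\tag{1.6}$$
*Then there are data satisfying the hypotheses of Theorem 1.1 with $f^0(\epsilon)=f_N^0$.*

*(ii) If in addition $\kappa$ is non-zero at some point where $\rho^0>0$, then the limiting density $\rho_N$ differs from that of the solution of (1.2) with datum $f^0_N$.*

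*(iii) Let $T>0$ and let $\alpha(\epsilon)/\sqrt\epsilon\to\infty$. There are maximal data with $f^0(\epsilon)=f^0_N$ and $(\gamma^0-\delta,k^0)=O(\alpha(\epsilon))$ in the above spaces, whose solutions exist on $[0,T]$ and satisfy $\int|v|^2f(t)\,dx\,dv\to\infty$ for every $t\in(0,T]$.*

In comparison with [20], the time interval is arbitrary, the condition on $\partial_\tau k$ is dropped, and the admissible size of $k$ rises from $\epsilon^2$ to $\sqrt\epsilon$. On the other hand, the data are required to have more derivatives and to lie in weighted spaces, as do those constructed in Sect. 7 of [20]. The connection cannot in general converge up to $t=0$, since $\Gamma^a_{tb}=-\epsilon^{-1}k^a_b$ there.

Some further related work should be mentioned. The stability theorems for Minkowski space [6], [12] do not apply here, because in units with $c=1$ the phase space density is $\epsilon^{-1}f(x,p/\epsilon)$, which is not small. Newtonian limits which are global in time are known for fluids near expanding homogeneous solutions with a positive cosmological constant [13]. It is known from exact plane waves that radiation can leave test particles with a permanent relative velocity [2], [24]; formula (1.4) describes an effect of this kind for localised waves acting on self-gravitating matter.

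Several techniques are borrowed. Dispersion was used to handle unprepared data in a singular limit by Ukai [23], and for the Einstein equations in [17]. Sect. 3 uses Klainerman's vector fields [10] and comparison with a free wave, as in the lifespan estimates in [9]. The integration by parts in time in Sect. 4 appears in [20], where it is attributed to Christodoulou. The comparison of retarded and instantaneous potentials is in the spirit of [22].

Sect. 2 sets up the equations. Sect. 3 treats the wave alone and derives (1.4), and Sect. 4 contains the estimates for the matter and its field. Theorem 1.1 is proved in Sects. 5 and 6, and Theorem 1.2 in Sect. 7. An appendix contains the decay and product inequalities.

## 2. The reduced equations

From now on the index $0$ refers to $\tau$, and $f$ and the metric are regarded as functions of $\tau$. The symbols $\nabla$, $\partial$ and $D$ denote derivatives in $x$, $(\tau,x)$ and $(x,v)$ respectively. Put $r=|x|$ and $\Box=-\partial_\tau^2+\Delta$, and let $B_R$ be the closed ball of radius $R$ about the origin. Write $g^{\mu\nu}=m^{\mu\nu}+H^{\mu\nu}$, where $m$ is the Minkowski metric.

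With $W=(1+\epsilon^2\gamma^{ab}v_av_b)^{1/2}$ and $|\gamma|=\det\gamma$, the Einstein equations are
$$G^{\mu\nu}=8\pi\epsilon^2\int f\,p^\mu p^\nu\,W^{-1}|\gamma|^{-1/2}dv.$$
If the coordinates are harmonic, Bochner's formula applied to the functions $x^\mu$ and $x^\nu$ gives Fock's form [7] of these equations:
$$g^{\alpha\beta}\partial_\alpha\partial_\beta H^{\mu\nu}=Q^{\mu\nu}(H)+\epsilon^2S^{\mu\nu},\tag{2.1}$$
$$Q^{\mu\nu}=2g^{\alpha\alpha'}g^{\beta\beta'}\Gamma^\mu_{\alpha\beta}\Gamma^\nu_{\alpha'\beta'},\qquad S^{\mu\nu}=8\pi\int f\,\frac{2p^\mu p^\nu+g^{\mu\nu}}{W|\gamma|^{1/2}}\,dv.\tag{2.2}$$
Here $Q(H)=q(H)(\partial H,\partial H)$, where $q$ is symmetric, bilinear and smooth in $H$ near zero. Similarly $S=\int f\chi(H,\epsilon v)\,dv$, where $\chi$ is smooth and $\chi^{\mu\nu}(0,0)=8\pi\delta^{\mu\nu}$.

The geodesics have the Hamiltonian $\phi W-\beta^ap_a$. Hence the Vlasov equation is
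$$\partial_\tau f+A\cdot Df=0,\tag{2.3}$$
where $A=(X,Y)$ is the divergence-free vector field on $\mathbf R^6$ given by
$$X^a=\frac{\epsilon\phi}W\gamma^{ab}v_b-\beta^a,\qquad Y_a=-\frac{W\phi^3}{2\epsilon}\partial_aH^{00}+v_b\partial_a\beta^b-\frac{\epsilon\phi}{2W}\partial_a\gamma^{bc}v_bv_c.\tag{2.4}$$
The relation $\phi=(1-H^{00})^{-1/2}$ has been used.

At $\tau=0$ choose $\phi=1$, $\beta=0$ and impose the harmonic condition $\partial_\mu(|\det g|^{1/2}g^{\mu\nu})=0$. With the convention $\partial_\tau\gamma=-2k$ this gives
$$\begin{gathered}H^{0\mu}=0,\qquad H^{ab}=\gamma^{ab}-\delta^{ab},\\ \partial_\tau H^{00}=0,\qquad\partial_\tau H^{0b}=-|\gamma|^{-1/2}\partial_a(|\gamma|^{1/2}\gamma^{ab}),\qquad\partial_\tau H^{ab}=2k^{ab}.\end{gathered}\tag{2.5}$$
The equation $\partial_\tau H^{00}=0$ is where maximality enters.

The following standard local theory will be used ([3], [21]; see also [12]). For smooth data, with $f^0$ of compact support, (2.1) and (2.3) have a unique smooth local solution with the usual domain of dependence. It can be continued as long as $H$ stays small, $\partial H$ and $f$ stay bounded in $H^s$, and the support of $f$ stays bounded. If the constraints and (2.5) hold, the coordinates remain harmonic and the full Vlasov-Einstein system is satisfied.

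Multiplication is continuous from $H^{j_1}_{\delta_1}\times H^{j_2}_{\delta_2}$ to $H^j_\delta$ if $j\le\min(j_1,j_2)$, $j<j_1+j_2-3/2$ and $\delta>\delta_1+\delta_2$ [4]. Consequently the data (2.5), divided by $\sqrt\epsilon$, converge in $\mathcal D=H^{s+5}_{-1/2}\times H^{s+4}_{-3/2}$. Let $H_1$ solve $\Box H_1=0$ with the limiting data. The non-zero components of these data are
$$H_1^{ab}=-h_{ab},\qquad\partial_\tau H_1^{ab}=2\kappa_{ab},\qquad\partial_\tau H_1^{0b}=\partial_ah_{ab}-\tfrac12\partial_bh_{aa}.\tag{2.6}$$

**Lemma 2.1** *$q^{00}(0)(\partial H_1,\partial H_1)=2|K|^2$.*

*Proof* The component $H_1^{00}$ has zero data and so vanishes. Therefore the linearised symbols $\Gamma^0_{0\alpha}=\frac12\partial_\alpha H_1^{00}$ vanish. The remaining ones are given by
$$-\Gamma^0_{ab}=\tfrac12(\partial_\tau H_1^{ab}+\partial_aH_1^{0b}+\partial_bH_1^{0a}).$$
This expression solves the wave equation, and by (2.6) it has the data (1.3). It is thus equal to $K_{ab}$, and (2.2) gives the result. ∎

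## 3. Estimates for the vacuum equations

Fix $T$, put $n=s+3$ and define
$$\omega(\tau)=\sqrt\epsilon\,(1+\tau)^{-1/2},\qquad\sigma(\tau)=(1+\tau)^{-5/4}.$$
Constants may depend on $T$ and the family of data, but not on $\epsilon$. On $[0,T/\epsilon]$,
$$\epsilon\le C\omega,\qquad\int_0^{T/\epsilon}(\omega+\sigma)\,d\tau\le C.\tag{3.1}$$
Let $Z$ range over the translations, rotations, boosts and the scaling field of Minkowski space, and set
$$\|F\|_{Z,j}=\sum_{|I|\le j}\|Z^IF(\tau)\|_2,\qquad E_j[u]=\sum_{|I|\le j}\|\partial Z^Iu(\tau)\|_2.$$

Let $\bar H$ be the solution of (2.1) with $S=0$ and the data (2.5), and put $\theta=\bar H^{00}$. These data need not satisfy the vacuum constraints, which is harmless since only the reduced equation is used. For constrained data with faster fall-off, global estimates are available [11].

A *localised free wave* will mean a solution $L$ of $\Box L=0$ with smooth data supported in some ball $B_{R_L}$. By Kirchhoff's formula it vanishes for $|r-\tau|>R_L$ and satisfies $|Z^IL|\le C_{L,I}(1+\tau)^{-1}$.

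**Lemma 3.1** *For small $\epsilon$ the solution $\bar H$ exists on $[0,T/\epsilon]$ and*
$$E_n[\bar H]\le C\sqrt\epsilon,\qquad E_n[\theta]\le C\epsilon\log(2+\tau).\tag{3.2}$$
*For each $\eta>0$ there is a localised free wave $L$, independent of $\epsilon$, such that for all small $\epsilon$*
$$E_n[\bar H-\sqrt\epsilon L]\le\eta\sqrt\epsilon.\tag{3.3}$$
*The pointwise bounds (A1) and (A2) apply to $\bar H$, $\theta$ and $\bar H-\sqrt\epsilon L$.*

*Proof* Suppose first that the data (2.5) have compact support. No constant will depend on the size of this support. Choose $L$ with data within $\eta'\le1$ of those of $H_1$ in $\mathcal D$. At $\tau=0$ the operator $\partial Z^I$ is a combination of operators $x^{\alpha}\partial^{\alpha'}\partial$ with $|\alpha|\le|\alpha'|\le|I|$. Conservation of energy therefore gives $E_{n+1}[L]\le C$, with $C$ independent of $\eta'$.

Put $w=\bar H-\sqrt\epsilon L$. When the time derivatives of $\bar H$ at $\tau=0$ are computed recursively from the equation, the multiplication property shows that the nonlinear terms contribute $O(\epsilon)$ to $\partial_\tau^j\bar H(0)$ in $H^{n+2-j}_{-1/2-j}$, for $2\le j\le n+1$. Hence
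$$E_n[w](0)\le(C\eta'+o(1))\sqrt\epsilon.$$

Consider an interval $[0,\tau_1]\subset[0,T/\epsilon]$ on which $E_n[w]\le\sqrt\epsilon$. There $E_n[\bar H]\le C\sqrt\epsilon$, and so $|\bar H|+|\partial\bar H|\le C\omega$ by (A1) and (A2). Let $\bar P=\Box+\bar H^{\alpha\beta}\partial_\alpha\partial_\beta$. For $|I|\le n$ the function $\bar PZ^Iu$ is a linear combination of terms $Z^J\bar Pu$ with $|J|\le n$, and of terms $Z^J\bar H\,\partial^2Z^{J'}u$ with $|J|+|J'|\le n$ and $|J'|<n$. By (A4) the latter have $L^2$ norm at most $C\omega E_n[u]$. The energy inequality for $\bar P$, Gronwall's inequality and (3.1) give
$$E_n[u](\tau)\le CE_n[u](0)+C\int_0^\tau\|\bar Pu\|_{Z,n}\,d\tau'.\tag{3.4}$$

Now
$$\bar Pw=Q(\bar H)-\sqrt\epsilon\,w^{\alpha\beta}\partial_\alpha\partial_\beta L-\epsilon L^{\alpha\beta}\partial_\alpha\partial_\beta L.$$
Estimating the three terms by (A5), (A4) and the decay of $L$ respectively yields
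$$\|\bar Pw\|_{Z,n}\le C\omega E_n[w]+C_L\,\epsilon(1+\tau)^{-1}.$$
By (3.4) and a second application of Gronwall's inequality,
$$E_n[w]\le(C\eta'+o(1))\sqrt\epsilon+C_L\,\epsilon\log(2+T/\epsilon),$$
where $C$ is independent of $\eta'$. Choose first $\eta'$ and then $\epsilon$ so small that the right hand side is at most $\min(\eta,\frac12)\sqrt\epsilon$. A continuity argument proves existence on $[0,T/\epsilon]$, the bound (3.3) and the first part of (3.2). The function $\theta$ has zero data and satisfies $\bar P\theta=Q^{00}(\bar H)$. Thus $E_n[\theta](0)\le C\epsilon$, and (3.4) with (A5) gives the second part.

In general, cut off the data (2.5) smoothly at a large radius. The truncated data converge in $\mathcal D$ as the radius tends to infinity, so for each small $\epsilon$ the estimates hold for all large radii. By finite propagation speed the corresponding solutions are eventually independent of the radius on each compact set. The pointwise bounds pass to the limit directly, and the integral bounds do so by Fatou's lemma. ∎

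Let $V$ be the solution with zero data of
$$\partial_\tau^2V-\Delta V=|K|^2.\tag{3.5}$$

**Lemma 3.2** *As $\epsilon\to0$, $\epsilon^{-1}\theta\to-2V$ in $C^{s+1}$ on compact subsets of $[0,\infty)\times\mathbf R^3$. For any $R$, in the region $r\le R+\tau/2$,*
$$\epsilon^{-1}|\partial^j\theta|\le C_R\,\sigma,\qquad|\partial^jV|\le C_R\,\sigma\qquad(1\le j\le s+1),\tag{3.6}$$
*the first for $\tau\le T/\epsilon$ and the second for all $\tau\ge0$. The integrals (1.4) converge and $\xi=\int_0^\infty\nabla V\,d\tau$.*

*Proof* By (3.2), (A1) and (A2), the functions $\epsilon^{-1/2}\bar H$ and $\epsilon^{-1}\theta$ are bounded in $C^{s+2}$ on compact sets. They are therefore locally precompact in $C^{s+1}$. Any limit of the first solves the wave equation with the data of $H_1$, and so equals $H_1$. By Lemma 2.1 any limit $\Theta$ of the second solves $\Box\Theta=2|K|^2$ with zero data, and so equals $-2V$. In the stated region (A1) gives $\epsilon^{-1}|\partial^j\theta|\le C_R(1+\tau)^{-3/2}\log(2+\tau)$. This implies the first bound in (3.6), and the second follows in the limit.

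In the same way $|K|^2\le C(1+\tau+r)^{-2}(1+|\tau-r|)^{-1}$. Hence $\Sigma\le C(1+r)^{-2}\log(2+r)$, and (1.4) converges. Let $\Sigma_\tau=\int_0^{\max(\tau,0)}|K|^2d\tau'$. The retarded integral for $V$ gives
$$\int_0^\tau V(\tau',x)\,d\tau'=\frac1{4\pi}\int\frac{\Sigma_{\tau-|x-y|}(y)}{|x-y|}\,dy.$$
Take the gradient at a fixed point $x$ and let $\tau\to\infty$. The term in which $|x-y|^{-1}$ is differentiated tends to $\xi(x)$ by dominated convergence. The other term is bounded by
$$\int_{|x-y|<\tau}\frac{|K|^2(\tau-|x-y|,y)}{|x-y|}\,dy\le\frac{C(x)}{\tau^2}\int_0^\tau\frac{\ell\,d\ell}{1+|\tau-2\ell|},$$
which tends to zero. ∎

Define $\xi_\tau=\int_\tau^\infty\nabla V\,d\tau'$. Then
$$\xi_0=\xi,\qquad\|\xi_\tau\|_{C^s(B_R)}\le C_R(1+\tau)^{-1/4}.\tag{3.7}$$

## 4. Estimates for the Vlasov equation and the field of the matter

Let $(H,f)$ solve the reduced equations on $[0,\tau_1]\subset[0,T/\epsilon]$, and write
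$$H=\bar H+\epsilon^2z.$$
Then $z$ has zero data, and by the domain of dependence property it has compact support in space. In this section it is assumed that on $[0,\tau_1]$
$$\operatorname{supp}f\subset B_R\times B_R,\qquad\|f\|_{H^{s-1}}\le M,\qquad\|f\|_{H^s}+\|\partial z\|_{H^s}\le M'.\tag{4.1}$$

The dependence of constants matters. Those denoted by $C$ may depend on $R$ but not on $M$ or $M'$, while $C'$ may depend on all three. The parameter $\epsilon$ is small, and in particular $\epsilon M'\le1$. The symbol $o(1)$ refers to $\epsilon\to0$ with $R$, $M$, $M'$ fixed. All estimates are uniform in $\tau_1$.

Let $\|F\|_{ul}$ be the supremum of the $H^s$ norms of $F$ over unit balls in $\mathbf R^3$. Products and smooth compositions are estimated in this norm as in $H^s$, and $\|Fu\|_{H^j}\le C\|F\|_{ul}\|u\|_{H^j}$ for $j\le s$. Since $\|z\|_\infty\le C\|\nabla z\|_{H^1}$, Lemma 3.1 and (3.1) give
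$$\|\bar H\|_{ul}+\|\partial\bar H\|_{ul}+\|H\|_{ul}+\|\partial H\|_{ul}\le C\omega.\tag{4.2}$$

Put $\Omega=B_{R+1}\times B_{R+1}$. In (2.4) substitute
$$\epsilon^{-1}\nabla H^{00}=\epsilon^{-1}\nabla\theta+\epsilon\nabla z^{00}.\tag{4.3}$$
It follows from (4.2) and (3.6) that, for $j=s-1$ and $j=s$,
$$\|X\|_{H^s(\Omega)}+\epsilon\|Y\|_{H^s(\Omega)}\le C\omega,\qquad\|A\|_{H^j(\Omega)}\le C(\omega+\sigma+\epsilon\|\partial z\|_{H^j}).\tag{4.4}$$
The Vlasov equation and an integration by parts in $v$ give
$$\partial_\tau S=\int\big(f\,\partial_H\chi\cdot\partial_\tau H-\chi\operatorname{div}_x(Xf)+\epsilon f\,Y\cdot\partial_p\chi\big)\,dv.$$
Only the combination $\epsilon Y$ occurs. Consequently, for the same values of $j$,
$$\|S\|_{H^j}\le C\|f\|_{H^j},\qquad\|\partial_\tau S\|_{H^{j-1}}\le C\omega\|f\|_{H^j}.\tag{4.5}$$
These bounds also hold for $\phi^2S$, which has the same form. Let $F_j(\tau)=\sup_{\tau'\le\tau}\|f(\tau')\|_{H^j}$.

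**Lemma 4.1** *For $j=s-1$ and $j=s$, $\|\partial z(\tau)\|_{H^j}\le CF_j(\tau)$. Moreover $z$ vanishes for $r\ge\tau+R+C$.*

*Proof* Subtracting the equations for $H$ and $\bar H$ gives
$$g^{\alpha\beta}\partial_\alpha\partial_\beta z=S+N,\tag{4.6}$$
$$N=-z^{\alpha\beta}\partial_\alpha\partial_\beta\bar H+q(H)(\partial z,\partial H+\partial\bar H)+\epsilon^{-2}\big(q(H)-q(\bar H)\big)(\partial\bar H,\partial\bar H).\tag{4.7}$$
The last term is a smooth function of $(H,\bar H)$ times $z\,\partial\bar H\,\partial\bar H$. By the Leibniz rule, (A3) and the choice $n=s+3$,
$$\|z\,\partial\bar H\|_{H^j}+\|z\,\partial^2\bar H\|_{H^j}\le C\omega\|\partial z\|_{H^j}.$$
Together with (4.2) this gives $\|N\|_{H^j}\le C\omega\|\partial z\|_{H^j}$.

After multiplication by $\phi^2$ the operator in (4.6) becomes $-\partial_\tau^2+2\beta^a\partial_\tau\partial_a+\phi^2g^{ab}\partial_a\partial_b$. Its commutators with spatial derivatives contain no second time derivative and are controlled by (4.2). Let
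$$e=\frac12\sum_{|\alpha|\le j}\int\big(|\partial_\tau\nabla^\alpha z|^2+\phi^2g^{ab}\,\partial_a\nabla^\alpha z\cdot\partial_b\nabla^\alpha z\big)dx,$$
which is equivalent to $\|\partial z\|_{H^j}^2$. If $\langle\,,\rangle$ is the inner product of $H^j$, the energy identity is $\dot e=-\langle\phi^2S,\partial_\tau z\rangle+O(\omega e)$. Rewrite it as
$$\frac d{d\tau}\big(e+\langle\phi^2S,z\rangle\big)=\langle\partial_\tau(\phi^2S),z\rangle+O(\omega e).$$

For $u$ supported in $B_R$ we have $|\langle u,z\rangle|\le C\|u\|_{H^{j-1}}\|\nabla z\|_{H^j}$. To see this, use $\|z\|_6\le C\|\nabla z\|_2$ in the term without derivatives, and move one derivative from $u$ to $z$ in the others. Integrating in time and using (4.5) gives
$$e(\tau)\le CF_j(\tau)\,e(\tau)^{1/2}+C\int_0^\tau\omega\,(e+F_j^2)\,d\tau'.$$
Young's inequality, Gronwall's inequality and (3.1) imply $e\le CF_j^2$.

Finally, (4.6) is a linear equation for $z$ with zero data and source supported in $B_R$. Its propagation speed is at most $1+C\omega$, and so (3.1) gives the statement about the support. ∎

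**Lemma 4.2** *There is a constant $C(M)$, independent of $M'$, such that $\|f\|_{H^s}+\|\partial z\|_{H^s}\le C(M)$ on $[0,\tau_1]$.*

*Proof* Differentiate (2.3) up to $s$ times. Since $A$ is divergence-free, the Moser commutator inequality [14] gives
$$\frac d{d\tau}\|f\|_{H^s}\le C\big(\|A\|_{C^1(\Omega)}\|f\|_{H^s}+\|A\|_{H^s(\Omega)}\|Df\|_\infty\big).\tag{4.8}$$
In six dimensions $H^{s-1}$ embeds in $C^1$. By (4.4), Lemma 4.1 and (3.1), the right hand side is at most $C(1+M)(\omega+\sigma)(1+F_s)$. Gronwall's inequality bounds $F_s$, and Lemma 4.1 then bounds $\partial z$. ∎

The next lemma identifies the field near the matter. Let $U_f=|x|^{-1}*\rho$, and let $\nu(\tau)$ be the sum of the norms of $H$, $\bar H$, $\partial H$ and $\partial\bar H$ in $C^2(\mathbf R^3)$.

**Lemma 4.3** *$\int_0^{\tau_1}\nu\,d\tau=o(1)$. For each fixed $R'$, uniformly for $x\in B_{R'}$ and $R+R'<\tau\le\tau_1$,*
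$$\nabla z^{\mu\nu}=-2\delta^{\mu\nu}\nabla U_f+o(1),\qquad\partial_\tau z=o(1).\tag{4.9}$$

*Proof* Given $\eta$, write $\bar H=\sqrt\epsilon L+w$ as in (3.3). By (A1) and (A2),
$$\nu\le C\eta\,\omega+C_L\sqrt\epsilon\,(1+\tau)^{-1}+C'\epsilon^2.$$
The integral of this is at most $C\eta+o(1)$. Since $\eta$ is arbitrary, the first statement follows.

Write (4.6) as $\Box z=S+G$, with $G=N-H^{\alpha\beta}\partial_\alpha\partial_\beta z$. It will be shown that
$$\int_0^{\tau_1}\|G\|_{H^2}\,d\tau=o(1).\tag{4.10}$$
By (4.1) and (4.6), $\|\partial^2z\|_{H^2}\le C'$. Hence every term of $G$ except $z\,\partial^2\bar H$ has $H^2$ norm at most $C'\nu$. In the exceptional term, (A3) gives $\|z\,\partial^2w\|_{H^2}\le C'\eta\,\omega$, where $C'$ is independent of $\eta$.

The product $z\,\partial^2L$ is supported in the shell $\tau-R_L\le r\le\tau+R+C$, whose thickness is bounded by a constant $\ell$. A function $u$ vanishing beyond this shell satisfies, along each radial ray within it,
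$$r^2|u|^2\le\ell\int_r^\infty|\partial_ru|^2r'^2\,dr'.$$
Its $L^2$ norm on the shell is therefore at most $\ell\|\nabla u\|_2$. Applying this to $z$, $\nabla z$ and $\nabla^2z$ gives
$$\sqrt\epsilon\,\|z\,\partial^2L\|_{H^2}\le C'C_L\sqrt\epsilon\,(1+\tau)^{-1}.$$
Thus the integral in (4.10) is at most $C'\eta+o(1)$, which proves (4.10).

Split $z=z_1+z_2$, where $\Box z_1=S$ and $\Box z_2=G$, both with zero data. The energy inequality, (4.10) and Sobolev embedding give $\|\partial z_2\|_\infty=o(1)$. For the points under consideration
$$z_1(\tau,x)=-\frac1{4\pi}\int_{|y|\le\tau}\frac{S(\tau-|y|,x+y)}{|y|}\,dy,$$
and the integrand vanishes unless $|y|\le R+R'<\tau$. By (4.5), $\|\partial_\tau S\|_{C^1}\le C'\sqrt\epsilon$. Hence $\partial_\tau z_1=O(\sqrt\epsilon)$, and neglecting the retardation changes $\nabla z_1$ by $O(\sqrt\epsilon)$. Finally $S^{\mu\nu}=8\pi\rho\,\delta^{\mu\nu}+O(\sqrt\epsilon)$ in $C^1$ by (4.2). This gives (4.9). ∎

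## 5. Existence on an arbitrary time interval

By (3.7) the datum (1.5) belongs to $H^s$ and has compact support. Pfaffelmoser's theorem [18] states that (1.2) has a unique global classical solution for every non-negative $C^1$ datum of compact support. On $[0,T]$ the support of $f_N$ is bounded, as are $Df_N$, $\nabla U$ and $\nabla^2U$. The analogue of (4.8) for (1.2) is then linear in $\|f_N\|_{H^s}$, so that this norm is also bounded on $[0,T]$.

The relativistic solution will be compared with
$$f_*(\tau,x,v)=f_N(\epsilon\tau,x,v+\xi_\tau(x)),\qquad A_*=\big(\epsilon v,\ \nabla V(\tau,x)+\epsilon\nabla U(\epsilon\tau,x)\big).$$
By (3.7), the support and the $H^s$ norm of $f_*$ are bounded uniformly in $\epsilon$ and $\tau\le T/\epsilon$. Furthermore $f_*(0)=f_N^0$ and $\int f_*\,dv=\rho_N$. Since $\partial_\tau\xi_\tau=-\nabla V$,
$$\partial_\tau f_*+A_*\cdot Df_*=\epsilon\big((v\cdot\nabla\xi_\tau)\cdot\nabla_vf_N-\xi_\tau\cdot\nabla_xf_N\big)=:\mathcal R,\tag{5.1}$$
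where the derivatives of $f_N$ are evaluated at $(\epsilon\tau,x,v+\xi_\tau)$. By (3.7), $\int_0^{T/\epsilon}\|\mathcal R\|_2\,d\tau\le C\epsilon^{1/4}$.

The constants in (4.1) can now be chosen. Let the supports of the $f^0(\epsilon)$ lie in $B_{R_0}\times B_{R_0}$, and consider an integral curve of $A_*$ starting in that set. As long as $\epsilon|v|\le\frac12$ it satisfies $|x|\le R_0+\tau/2$. Then (3.6) gives
$$|v|\le P:=R_0+C_{R_0}\int_0^\infty\sigma\,d\tau+T\sup|\nabla U|.$$
For $\epsilon<1/(2P)$ it follows that $|v|\le P$ and $|x|\le R_0+TP$ on all of $[0,T/\epsilon]$. Choose $R$ so that these curves and the support of $f_*$ lie in $B_{R-2}\times B_{R-2}$. Next put $M=2+\sup_{\epsilon,\tau}\|f_*\|_{H^{s-1}}$. Lastly put $M'=1+C(M)$, with the constant of Lemma 4.2.

**Lemma 5.1** *If (4.1) holds on $[0,\tau_1]$ with these constants, then*
$$\sup_{[0,\tau_1]}\|f-f_*\|_{H^{s-1}}=o(1),\tag{5.2}$$
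*and for small $\epsilon$ the support of $f$ lies in $B_{R-1}\times B_{R-1}$.*

*Proof* The first step is to show that
$$A-A_*=\big(0,\epsilon\nabla(U_f-U)\big)+\mathcal E,\qquad\int_0^{\tau_1}\|\mathcal E\|_{L^\infty(B_R\times B_R)}\,d\tau=o(1).\tag{5.3}$$
By (2.4) and (4.3),
$$X=\epsilon v+O(\nu+\epsilon^3),\qquad Y=-\tfrac12\big(1+O(\sqrt\epsilon)\big)\big(\epsilon^{-1}\nabla\theta+\epsilon\nabla z^{00}\big)+O(\nu).$$
The terms $O(\nu+\epsilon^3)$ are acceptable by Lemma 4.3. So is the term containing $O(\sqrt\epsilon)$, since its other factor is bounded by $C'(\sigma+\epsilon)$. By Lemma 3.2 and dominated convergence, the integral of $\|\frac12\epsilon^{-1}\nabla\theta+\nabla V\|_{L^\infty(B_R)}$ tends to zero. The quantity $\epsilon\|\frac12\nabla z^{00}+\nabla U_f\|_{L^\infty(B_R)}$ is $O(\epsilon)$ for $\tau\le2R$, and by (4.9) it is $o(\epsilon)$ afterwards. This proves (5.3).

The difference $d=f-f_*$ satisfies
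$$\partial_\tau d+A\cdot Dd=-(A-A_*)\cdot Df_*-\mathcal R.$$
Since $\rho-\rho_N=\int d\,dv$, Young's inequality for convolutions gives
$$\|\nabla(U_f-U)\|_{L^p(B_R)}\le C\|d\|_p\qquad(p=2,\infty).\tag{5.4}$$
The flow of $A$ preserves volume, $Df_*$ is bounded, and $d(0)\to0$ by hypothesis (c). Therefore
$$\|d(\tau)\|_2\le o(1)+C\epsilon\int_0^\tau\|d\|_2\,d\tau'.$$
Gronwall's inequality gives $\|d\|_2=o(1)$. Interpolation with $\|d\|_{H^s}\le C'$ proves (5.2).

In particular $\|d\|_\infty=o(1)$. By (5.3) and (5.4), the integral of $\|A-A_*\|_{L^\infty(B_R\times B_R)}$ is then $o(1)$. On $B_R\times B_R$ the Lipschitz constant of $A_*$ is at most $C(\sigma+\epsilon)$, which has bounded integral. Hence the integral curves of $A$ and $A_*$ starting at the same point of $\operatorname{supp}f^0$ stay within $o(1)$ of each other. This proves the last assertion. ∎

For small $\epsilon$, (4.1) holds on some initial interval. Lemmas 4.2 and 5.1 show that wherever it holds, it also holds with $R-1$, $M-1$ and $M'-1$ in place of $R$, $M$ and $M'$. The smallness required of $\epsilon$ does not depend on the length of the interval. By continuity and the continuation criterion of Sect. 2, the solution exists and satisfies (4.1) on all of $[0,T/\epsilon]$. Since the data satisfy the constraints and (2.5), it solves the full Vlasov-Einstein system.

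## 6. Convergence to the Newtonian solution

Conclusion (i) of Theorem 1.1 follows from (4.1) and (4.2).

Integrating (5.2) over $v$ gives the convergence of $\rho$ on $[0,T]$. If $t\ge t_0>0$, then $\xi_{t/\epsilon}\to0$ uniformly by (3.7). Hence $f_*(t/\epsilon)-f_N(t)$ tends to zero in $L^2$, and by interpolation in $H^{s-1}$, uniformly on $[t_0,T]$. With (5.2) this proves (ii). If $h=\kappa=0$, then $K$, $V$ and $\xi_\tau$ vanish, so that $f_*(t/\epsilon)=f_N(t)$. This proves (iv).

For (iii), fix $t_0>0$ and $R'$, and consider $t_0\le t\le T$ and $x\in B_{R'}$. Given $\eta$, the free wave $L$ in (3.3) vanishes near this set when $\epsilon$ is small. Thus (A1) gives
$$|\partial\bar H|\le C\eta\sqrt\epsilon\,(t_0/\epsilon)^{-3/2}=C\eta\,t_0^{-3/2}\epsilon^2.$$
Since $\eta$ is arbitrary, $\partial\bar H=o(\epsilon^2)$ there. The convergence of $\rho$ implies that $\nabla U_f\to\nabla U$ uniformly. Lemma 4.3 now shows that, uniformly on the set considered,
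$$\epsilon^{-2}\nabla H^{\mu\nu}\to-2\delta^{\mu\nu}\nabla U,\qquad\epsilon^{-2}\partial_\tau H\to0.\tag{6.1}$$
In the coordinates $(\tau,x)$ all Christoffel symbols are therefore $O(\epsilon^2)$, and
$$\Gamma^a_{00}=\partial_\tau H^{0a}+\tfrac12\partial_aH^{00}+O(|H||\partial H|)=-\epsilon^2\partial_aU+o(\epsilon^2).$$
The change to $(t,x)$ multiplies this symbol by $\epsilon^{-2}$ and every other one by at most $\epsilon^{-1}$. This completes the proof of Theorem 1.1.

## 7. Solution of the constraints and sharpness

On a maximal slice the constraints are
$$R_\gamma-|k|^2=16\pi\epsilon^2|\gamma|^{-1/2}\int fW\,dv,\qquad(\operatorname{div}_\gamma k)_a=8\pi\epsilon^3|\gamma|^{-1/2}\int fv_a\,dv.\tag{7.1}$$
To prove Theorem 1.2(i), put $f=f_N^0$ and $\mu=\sqrt\epsilon$. For a function $\psi$ and a vector field $\zeta$ in $H^{s+5}_{-1/2}$, let
$$\gamma=(1+\psi)\delta+\mu h,$$
and let $k$ be the $\gamma$-tracefree part of $\mu\kappa_{ab}+\partial_a\zeta_b+\partial_b\zeta_a$. By the multiplication property, the difference of the two sides of (7.1) is a smooth function $\Phi(\mu,\psi,\zeta)$ near the origin, with values in $H^{s+3}_{-5/2}$. It vanishes at the origin. Its derivative there with respect to $(\psi,\zeta)$ is
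$$(\psi,\zeta)\mapsto\big(-2\Delta\psi,\ \Delta\zeta+\tfrac13\nabla\operatorname{div}\zeta\big).$$
Both operators are isomorphisms from $H^j_\delta$ to $H^{j-2}_{\delta-2}$ for $-1<\delta<0$ and $j\ge2$ [1], [4].

The equations (1.6) imply that $\partial_\mu\Phi$ vanishes at the origin. The implicit function theorem therefore gives a solution with $(\psi,\zeta)=O(\mu^2)$. For small $\mu$ the equation $\Phi=0$ is a quasilinear elliptic system for $(\psi,\zeta)$ with smooth coefficients, so the solution is smooth. These data satisfy the hypotheses of Theorem 1.1.

For (ii), note that $\xi$ is curl-free, so that $\xi=\nabla\Psi$ for some $\Psi$, and that $\operatorname{div}\xi=-\Sigma$. If $\kappa(x_0)\ne0$, then $\Sigma(x_0)>0$, and $\xi$ cannot vanish on a neighbourhood of $x_0$. If also $\rho^0(x_0)>0$, it follows that
$$-\int\Psi\operatorname{div}(\rho^0\xi)\,dx=\int\rho^0|\xi|^2dx>0.\tag{7.2}$$
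By the continuity equation, the initial values of $\partial_t\rho$ for the solutions of (1.2) with data (1.5) and $f_N^0$ differ by $-\operatorname{div}(\rho^0\xi)$. This is not identically zero by (7.2), which proves (ii).

Tensors $\kappa$ as in (ii) always exist. Take a real non-zero tensor whose Fourier transform is smooth, transverse, tracefree and compactly supported away from the origin, and translate it suitably.

For (iii), fix such a $\kappa$ and put $h=0$. For each positive integer $j$ take the family given by (i) for the profile $j\kappa$. Its velocity change is $j^2\xi$. The limiting solution $f_N^{(j)}$ has conserved total energy and negative potential energy, and its initial potential energy is independent of $j$. Hence for all $t\ge0$
$$\int|v|^2f_N^{(j)}(t)\,dx\,dv\ge\int|v+j^2\xi|^2f^0_N\,dx\,dv-C=:\Lambda_j,$$
and $\Lambda_j\to\infty$ by (7.2).

By Theorem 1.1 and the assumption on $\alpha$, there is a strictly decreasing sequence $\epsilon_j\to0$ with the following property. For $\epsilon\le\epsilon_j$ the data of the $j$th family satisfy $\|(\gamma^0-\delta,k^0)\|_{\mathcal D}\le\alpha(\epsilon)$, the solution exists on $[0,T]$, and
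$$\int|v|^2f(t)\,dx\,dv\ge\Lambda_j-1\qquad\text{for }T/j\le t\le T.$$
Using the $j$th family for $\epsilon_{j+1}<\epsilon\le\epsilon_j$ proves (iii), and with it Theorem 1.2.

## Appendix. Decay and product estimates

Since $[Z,\partial]$ is a constant linear combination of translations, $E_j[u]$ is equivalent to $\|\partial u\|_{Z,j}$. The Klainerman-Sobolev inequality [10], [9] states that
$$|F(\tau,x)|\le C(1+\tau+r)^{-1}(1+|\tau-r|)^{-1/2}\|F\|_{Z,2}.\tag{A1}$$
In the rest of this appendix $u$ and $H$ are smooth and have compact support in space. Applying (A1) to $\nabla u$ and integrating radially from infinity gives
$$|u(\tau,x)|\le C(1+\tau+r)^{-1/2}E_2[u].\tag{A2}$$

The next inequality, which requires only the energy of $u$, is
$$\|uF\|_2\le C(1+\tau)^{-1/2}\|\nabla u\|_2\,\|F\|_{Z,2}.\tag{A3}$$
On the ball $r\le(1+\tau)/2$, (A1) bounds the $L^3$ norm of $F$ by $C(1+\tau)^{-1/2}\|F\|_{Z,2}$, and it suffices to use $\|u\|_6\le C\|\nabla u\|_2$. Outside this ball use
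$$\int_{S^2}|u(r\vartheta)|^2d\vartheta\le r^{-1}\|\nabla u\|_2^2,\qquad\sup_\vartheta|F(r\vartheta)|^2\le C\sum_{|I|\le2}\int_{S^2}|Z^IF(r\vartheta)|^2d\vartheta.$$
The first is the Cauchy-Schwarz inequality along rays, and the second is Sobolev embedding on the sphere. Multiplying them and integrating with respect to $r^2dr$ completes the proof of (A3).

For $n\ge4$ and $|I|+|J|\le n$,
$$\|Z^Iu\,\partial^2Z^J\tilde u\|_2\le C(1+\tau)^{-1/2}E_n[u]\,E_{\max(n,|J|+1)}[\tilde u].\tag{A4}$$
If $|I|\le n-2$ this follows from (A2). Otherwise $|J|\le1$, and it follows from (A3).

Finally, if $E_n[H]$ is sufficiently small,
$$\|Q(H)\|_{Z,n}\le C(1+\tau)^{-1}E_n[H]^2.\tag{A5}$$
Indeed, each term of $Z^IQ$ is a bounded function of $H$ times
$$Z^{I_1}H\cdots Z^{I_l}H\;\partial Z^JH\;\partial Z^{J'}H,$$
where the total order is at most $n$ and we may suppose that $|J|\le|J'|$. Since $|J|\le n-2$, (A1) gives $|\partial Z^JH|\le C(1+\tau)^{-1}E_n[H]$. If all $|I_i|\le n-2$, the factors $Z^{I_i}H$ are bounded by (A2) and the last factor is taken in $L^2$. Otherwise exactly one $|I_i|$ is at least $n-1$, and $|J'|\le1$. In that case (A3) is applied to $Z^{I_i}H\,\partial Z^{J'}H$, and (A2) to the remaining factors.
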